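\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{{\cal D}}
\newcommand{\K}{{\cal K}}
\newcommand{\R}{{\cal R}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Radial Stability of Dilatonic Black Holes\\[1mm] at Arbitrary Coupling}

\vspace{.4in}
{\bf Abstract}
\end{center}
We study radial perturbations of the static black holes of the
Einstein-Dilaton-Gauss-Bonnet theory, for every dilaton exponent $\gamma\ge0$
and every admissible value of the coupling at the horizon. The analysis uses
no numerical input and no expansion in the coupling. We prove that the black
holes are stable from infinite mass down to the first stationary point of the
mass. If there is such a point, it is a non-degenerate minimum, and every
black hole beyond it is unstable. The proof rests on an exact Riccati equation
which is monotonic along the family of solutions. We also bound the threshold
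explicitly. In particular, all black holes of the linearly coupled theory are
radially stable, while unstable ones exist for every $\gamma\ge16$.

\section{Introduction}

A dilaton coupled to the Gauss-Bonnet term supports static black holes with
scalar hair~\cite{kanti}. We consider coupling functions with
$df/d\phi=\frac14\alpha e^{\gamma\phi}$, where $\alpha>0$ and $\gamma\ge0$.
The heterotic string has $\gamma=1$, and $\gamma=0$ is the linearly coupled
theory~\cite{sz}. Up to scaling and shifts of the dilaton, the black holes are
labelled by
\begin{equation}
a=\frac{\alpha e^{\gamma\phi_h}}{r_h^2}\,,\qquad 0<a<\frac1{\sqrt6}\,.
\label{a}
\end{equation}

In refs.~\cite{kanti1,talk} it was argued that all the $\gamma=1$ solutions
are radially stable. The argument applies Sturm's theorem to the difference
of two numerical dilaton profiles with the same $r_h$. As we shall see, this
difference violates a constraint obeyed by the time-dependent modes. In fact,
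numerical work~\cite{tym,tm,bkk} finds that the mass reaches a minimum shortly
before the end of the family, and that the short branch beyond it is unstable.
That branch is found for $\gamma\gtrsim0.913$~\cite{bkk}. The analytic results
known to us are more limited. They include arguments in the limit of a large
horizon~\cite{kw}, and local ghost and gradient conditions~\cite{kms} which
have been verified at small coupling~\cite{mtt}. At finite coupling even the
hyperbolicity of the radial equation needs proof, since it fails for other
coupling functions~\cite{rgs}. The turning-point method~\cite{sorkin} detects
an instability near a fold of the family, but it does not exclude a return to
stability further on.

We call a black hole {\it stable} if it has no exponentially growing radial
mode, and we write $M(a)$ for the mass at fixed $\alpha$ and $\phi_\infty$.
We prove the following statements for every $\gamma\ge0$.
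\begin{enumerate}
\item[(A)] Throughout the range (\ref{a}), the radial perturbation equation is
ghost-free, hyperbolic and subluminal outside the horizon.
\item[(B)] There is a threshold $a_*\in(0,1/\sqrt6\,]$ such that {\it a black
hole is stable if and only if $a\le a_*$}. For $a<a_*$ we have $dM/da<0$.
If $a_*<1/\sqrt6$, then $dM/da=0$ and $d^2M/da^2>0$ at $a_*$.
\item[(C)] A black hole is stable if $\frac52\gamma a+6a^2\le1$. For
$\gamma\le1/100$ all black holes are stable. For $\gamma\ge16$ we have
$a_*<4/\gamma$.
\end{enumerate}

In section 2 we derive the inequalities for the static solutions which take
the place of numerical profiles. In section 3 we prove (A)--(C). We keep the
idea of refs.~\cite{kanti1,talk} of building a zero mode out of neighbouring
static solutions, but we compare solutions of equal Wald entropy. Such
sequences were used in ref.~\cite{jb} to describe black holes in binaries.

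\section{Dilatonic Black Holes}

With signature $(-+++)$, the action is
\begin{equation}
S=\frac12\int d^4x\sqrt{-g}\left(R-\frac12\partial_\mu\phi\,\partial^\mu\phi
+f(\phi)\,{\cal R}^2_{GB}\right),\qquad f_\phi=\frac\alpha4\,e^{\gamma\phi}.
\end{equation}
For $\gamma=1$, $\alpha$ is the constant $\alpha'/g^2$ of ref.~\cite{talk}.
Take the metric $-\nu^2dt^2+E^2ds^2+r^2d\Omega^2$, with all fields depending on
$t$ and $s$. After integration by parts, $S=8\pi\int{\cal L}\,dt\,ds$ with
\begin{align}
{\cal L}={}&\nu E\left[\frac{1+y^2-\varpi^2}2-\frac{r^2}8
\left(\frac{\phi_s^2}{E^2}-\frac{\phi_t^2}{\nu^2}\right)\right]+\nu_s u
\nonumber\\
&-E_t\left(r\varpi+\frac{2Zf_t}\nu\right)+4\varpi\,(f_ty_s-f_sy_t)\,.
\label{lag}
\end{align}
Here $y=r_s/E$, $\varpi=r_t/\nu$, $Z=1-y^2+\varpi^2$ and $u=ry+2Zf_s/E$.

\paragraph{The static equations.}
For static fields we set $E=1$. A dot denotes $d/ds$, and a prime denotes
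$r\,d/dr$. We use the dimensionless quantities
\begin{gather*}
N=y^2=1-Z,\quad A=\frac{N'}2,\quad c=\frac{N\nu'}\nu,\quad Y=c-A,\\
p=-\phi',\quad b=yp,\quad \lambda=\frac{f_\phi}{r^2},\quad X=2\lambda p,
\quad H=1+2NX,\\
x=\frac{ZX}H,\quad n=\frac{Nx}Z,\quad k=\frac{Nx}c,\quad
\theta=\frac p{8\lambda c},\quad \eta=\theta n .
\end{gather*}
They satisfy $1/H=1-2n$, $b^2=4cH\eta$, $x/\theta=16\lambda^2cZ/H$ and
$u=ry(1-Hx)$. The radial momenta of $r$ and $\phi$ are
\[
\pi_r=\nu y+\dot\nu rH,\qquad \pi_\phi=\frac j4+2f_\phi\dot\nu Z,\qquad
j\equiv\nu rb=8f_\phi\dot\nu N\theta .
\]
Variation of $\nu$, $E$, $r$ and $\phi$ gives, respectively,
\begin{gather}
\dot u=\frac{1+N}2-\frac{b^2}8,\qquad Z=cH(2-2x-\eta),\label{e1}\\
(\dot\nu rH)^{\textstyle\cdot}=-\frac\nu r\Big(A+\frac{b^2}4\Big),\qquad
\frac{dj}{ds}=-8f_\phi\,(\dot\nu Z)^{\textstyle\cdot}.\label{e2}
\end{gather}
Starting from the identity $rZH=r(1+N)-2yu$, we obtain in turn
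\begin{gather}
(\ln rZH)'=\frac{2xA+c\eta}Z,\qquad
\Big(\ln\frac{\dot\nu}{Z^2}\Big)'=-\frac{\eta(Y+Z)}Z,\label{d1}\\
\frac{j'}j=\frac{6A}{N\theta}+x\Big(1+\frac YZ\Big),\label{d2}\\
\frac{p'}p=-(1-x)-\frac{2A(1-3/\theta)+(1-n)Y}N,\qquad
\frac{\lambda'}\lambda=-2-\gamma p .\label{d3}
\end{gather}
Expanding the first of eqs.~(\ref{d1}) with the help of (\ref{d3}), we find
\begin{align}
\D A&=c\,(1-2x-\eta+nx)-Nx(2-x+\gamma p),\label{A}\\
\D Y&=2cx(1-3/\theta)+c\eta+Nx(2-x+\gamma p),\label{Y}
\end{align}
where
\begin{equation}
\D=1-\frac x\theta\,(6-\eta).
\end{equation}
The constraint, which is the second of eqs.~(\ref{e1}), fixes $c$
algebraically. Hence (\ref{d3}) and (\ref{A}) form an autonomous system for
$(N,p,\lambda)$. For $\D\ne0$ this system is equivalent to the field equations,
because the constraint is preserved by the other three.

At a regular horizon $N=Y=0$ and $\theta=3$. We normalise $t$ so that
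$\dot\nu=1$ there. The root connected to the Schwarzschild solution is
\begin{equation}
x_h=\frac{1-\sqrt{1-6a^2}}2<\frac12,\qquad
p_h=\frac{2x_h}a=\frac{3a}{1-x_h},\qquad \lambda_h=\frac a4 .
\end{equation}
These data define the family of ref.~\cite{kanti}. With $N$ as independent
variable and $\xi=(\lambda,p)$, the system reads
$N\,d\xi/dN={\bf F}(N,\xi)$. Here ${\bf F}$ is analytic and vanishes at the
horizon, where $\partial_\xi{\bf F}$ has eigenvalues $0$ and $-1$. Neither is a
positive integer, so the Briot-Bouquet theorem~\cite{bb} gives a unique
analytic solution, which depends analytically on $a$.

\paragraph{Monotonicity.}
Consider the largest interval outside the horizon on which $p$, $Z$, $A$,
$Y+Z$, $\D$ and $\frac12-X$ are positive. On it, (\ref{d1}) shows that
$\dot\nu\le Z^2$ and that $\dot\nu Z$ decreases. Thus $j$ increases. Since
$f_\phi$ does not increase outwards, integration by parts gives
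\begin{equation}
j=8\int f_\phi\,d(1-\dot\nu Z)\ge8\int f_\phi\,d(1-Z^3)\ge8f_\phi(1-Z^3).
\label{j}
\end{equation}
It follows that
\begin{equation}
\theta\ge\frac{1+Z+Z^2}{Z^2}\ge\frac3Z,\qquad 1-2xZ\le\D<1,\qquad Y>c\eta .
\label{i1}
\end{equation}
By (\ref{d3}), $p$, $\lambda$ and $X$ decrease, so $x\le X\le x_h$. Next,
$A\ge0$ in (\ref{A}) gives $Z/c\ge H(1-nx+k)\ge1+k$. The constraint also gives
$k=nH(2-2x-\eta)\le H-1$. Hence
\begin{equation}
c\,(1+k)\le Z,\qquad 1+k\le H\le1+N\le1/Z .
\label{i2}
\end{equation}
In particular $Z'\ge-2Z$. The interval can therefore end at a finite radius
only if $A$ vanishes there.

To exclude this, write (\ref{A}) as
\[
H\D A=Z-cH(1-nx)-NZX(2-x+\gamma p)
\]
and regard the right side as a function of $N$, $cH$, $p$ and $X$. It is
decreasing in $cH$ and non-increasing in $p$. Its $X$-derivative is
\[
N\left[\frac{2cx}H+\frac{Zx}H-Z(2-x+\gamma p)\right]\le NZ(4x-2)<0 .
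\]
At a zero of $A$ we have $N'=0$, $p'<0$ and $X'<0$. Also $(cH)'<0$ by
(\ref{e2}), since $cH=y\dot\nu rH/\nu$. Thus $A'>0$, which is impossible at a
first zero. All the above inequalities therefore hold for every $r>r_h$.

At large $r$, (\ref{d3}) gives $\lambda=O(r^{-2})$ and $p=O(r^{-1})$. Then
$(rZH)'=O(r^{-1})$, and $rZH$ increases to a finite limit $2M$. The equations
for the bounded variables $rZ$, $rp$ and $r^2\lambda$ are analytic in $1/r$ at
$1/r=0$, because $A$ and $c$ equal $Z/2+O(r^{-2})$. The solution is therefore
asymptotically flat, with $\phi=\phi_\infty+D/r+\dots$, and it is jointly
analytic in $1/r$ and $a$ near infinity.

\paragraph{Scale-invariant variables.}
Let $Q=r\pi_r-\nu u=r^2\dot\nu H(1+k)$, and define
\[
q=\frac{2\pi_\phi}Q,\quad G=\gamma+q,\quad h=\frac{2\nu r}Q,\quad
w=\frac j{2Q}=\frac{hb}4,\quad m=\frac{qp}2=\frac{x+\eta}{1+k}.
\]
The field equations give $\dot Q=2\nu cHx$ and $2\dot\pi_\phi=-\gamma\dot Q$.
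Hence $GQ$ is constant, which is a local form of the known Smarr
relation~\cite{kkr}, and
\begin{equation}
-\frac{G'}G=\frac{Q'}Q=\frac{2x}{1+k}=(q-w)p .
\label{G}
\end{equation}
So $q$ decreases from its horizon value $a$. Using
$x=m(1+k)Z/(Z+N\theta)$ together with (\ref{i1}) and (\ref{i2}), we get
\begin{equation}
m\le x_h<\frac12,\qquad x\le mZ^2,\qquad n\le\frac{NZ}2\le\frac18 .
\label{i3}
\end{equation}

Our radial coordinate will be $v=u/r=y(1-Hx)$. It satisfies $yv'=U$, where
\begin{equation}
U=\frac{1+y^2}2-yv-\frac{b^2}8=\frac H2(Z-c\eta)=cH(1+k)(1-m)>0 .
\label{U}
\end{equation}
Thus $v$ increases from $0$ to $1$. Near the horizon $v^2$ is an analytic
coordinate, and at infinity $1-v=M/r+O(r^{-2})$.

We need one quantitative estimate. For any constant $\gamma_1\in[0,\gamma]$,
\begin{equation}
(\gamma_1+q)\,p\,(1-m)\le3a(\gamma_1+a)\,\frac Z{1+N}\,.
\label{key}
\end{equation}
To prove it, combine (\ref{d2}), (\ref{i1}), (\ref{i2}) and (\ref{G}):
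\[
\left(\ln\frac{(\gamma_1+q)w}{1-Z^3}\right)'+\frac{xN'}Z
\le x\left(1+\frac{c+A}Z-\frac4{1+k}\right)\le0 .
\]
Since $X$ decreases, $\int_0^Nx\,dN/Z=\int_0^NX\,dN/(1+2NX)\ge\frac12\ln H$.
Therefore $(\gamma_1+q)w\sqrt H\le a(\gamma_1+a)(1-Z^3)$. Moreover,
\begin{equation}
\frac{c\eta}Z=\frac{\theta n}{H(2-2x-\eta)}\ge\frac{3n}{2(1-x)}\,,
\label{i4}
\end{equation}
and $(1-\frac32n)^2\le1-2n$, so that $2U\le Z\sqrt H$. Now (\ref{key}) follows
from $Np(1-m)=2Uw$ and $(1+Z+Z^2)(1+N)\le3$.

Taking $\gamma_1=0$ gives $2m\le4m(1-m)<Z/(1+N)$. Hence
$1-\D\le2mZ^3\le Z^4/(1+N)\le(1+5N/Z)^{-1}$, that is,
\begin{equation}
\frac{1-\D}\D\le\frac Z{5N}\,.
\label{i5}
\end{equation}

\section{Linear Stability Analysis}

\paragraph{The perturbation equation.}
Consider perturbations proportional to $e^{i\sigma t}$. The combinations
\[
\psi=\frac{\delta\phi+p\,\delta r/r}{1-x},\qquad
C=\nu\,\delta u-\pi_r\,\delta r-\pi_\phi\,\delta\phi
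\]
are gauge invariant. A growing mode is a solution with ${\rm Im}\,\sigma<0$
whose amplitude $\psi$ is bounded and not identically zero.

The linearised $\nu$-equation is $\dot C=0$. The off-diagonal Einstein
equation,
\[
rH\,\nabla_t\nabla_sr+2Z\,\nabla_t\nabla_sf+\tfrac14r^2\phi_t\phi_s=0,
\]
linearises to $\partial_tC=0$. Every mode with $\sigma\ne0$ therefore has
$C=0$, as in ref.~\cite{kms}.

Since $x<1$, we may choose the gauge $rH\delta r+2Z\delta f=0$ with a diagonal
metric. Then $\delta\phi=\psi$, and $C=0$ becomes
\[
ryH(1-x)\,\delta E=-(rH)^{\textstyle\cdot}\,\delta r-2\dot Z\,\delta f
-\tfrac14rb\,\psi .
\]
Thus $\delta r$ and $\delta E$ are both multiples of $\psi$. In the quadratic
part of (\ref{lag}), $\delta\nu$ multiplies $\dot C$ and drops out. The terms
with two derivatives are
\begin{align*}
&\frac1\nu\Big[\frac{r^2}8\delta\phi_t^2-\frac{1-4\ddot f}2\,\delta r_t^2
+4\dot y\,\delta r_t\delta f_t-\delta E_t\,(rH\delta r_t+2Z\delta f_t)\Big]\\
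&-\nu\Big[\frac{r^2}8\delta\phi_s^2-\frac{1-4\dot\nu\dot f/\nu}2\,\delta r_s^2
+\frac{4\dot\nu y}\nu\,\delta r_s\delta f_s\Big].
\end{align*}
By (\ref{e1}), $Z(1-4\ddot f)=H(2A+c\eta)$ and
$Z(1-4\dot\nu\dot f/\nu)=cH(2-\eta)$. The remaining terms are multiples of
$\psi\dot\psi$ and $\psi^2$. We obtain
\begin{equation}
(\nu r^2\D\dot\psi)^{\textstyle\cdot}-\nu V\psi
+\sigma^2\frac{r^2\K}\nu\,\psi=0,\qquad
\K=1-\frac x\theta\Big(\frac{6A}c+\eta\Big),
\label{master}
\end{equation}
with a real function $V$ whose explicit form will not be needed.

Conversely, every solution of (\ref{master}) gives a full perturbation. The
$E$-equation determines $\delta\nu$ by a quadrature. The radial Bianchi
identity and (\ref{master}) are then two combinations of the $r$- and
$\phi$-equations, with determinant $y(1-x)\ne0$.

By (\ref{i1}), $\K-\D=(x/\theta)(6Y/c-2\eta)>0$. Therefore
\[
0<\sqrt{1-6a^2}\le\D<\K<1
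\]
outside the horizon. The squared radial speed is $\D/\K$, and (A) is proved.

\paragraph{Counting the growing modes.}
For a variation within the static family, $C$ is constant. Its value at the
horizon is $-\frac12\,\delta[r_h^2+4f(\phi_h)]$, and the bracket is
proportional to the Wald entropy. A variation at fixed $r_h$ thus has $C\ne0$.
We take instead
\[
\delta\phi_h=1,\qquad\delta r_h=-2f_\phi(\phi_h)/r_h,\qquad
\delta\ln a=\gamma+a .
\]
This gives a solution $\psi_0$ of (\ref{master}) with $\sigma=0$, which is
analytic and equal to $1$ at the horizon. In particular $V$ is bounded there.
Near infinity, the static variation with $\delta\phi_\infty=1$ and
$\delta M=-D/4$ has $C=0$ and is analytic in $1/r$. This shows that
$V=O(r^{-2})$.

Put $dr^*=\sqrt{\K/\D}\,ds/\nu$ and $\Psi=r(\K\D)^{1/4}\psi$. Then
(\ref{master}) is a Schr\"odinger equation on the real line with eigenvalue
$\sigma^2$. Its potential decays exponentially as $r^*\to-\infty$ and is
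$O(r^{-3})$ at infinity. The growing modes are exactly its bound states. By
Sturm's oscillation theorem~\cite{weid}, their number equals the number of
zeros of the zero-energy solution which is bounded as $r^*\to-\infty$. That
solution corresponds to $\psi_0$.

The dimensionless background quantities depend only on $v$ and $a$. Let
$\partial$ denote $\partial/\partial\ln a$ at fixed $v$, and set
\[
\mu=\partial\ln\lambda .
\]
Since $\lambda\simeq f_\phi(\phi_\infty)(1-v)^2/M^2$ at infinity, $\mu$ and $q$
are smooth in $(v,a)$ for $0\le v\le1$, and
\begin{equation}
\mu(0)=1,\qquad \mu(1)=-2\,\frac{d\ln M}{d\ln a}\,.
\label{ends}
\end{equation}
In terms of $v$, eqs.~(\ref{d3}), (\ref{G}) and (\ref{U}) read
\begin{equation}
\frac{d\ln\lambda}{dv}=-h-\frac{Gb}U,\qquad
\frac{dq}{dv}=-\frac{Gb}U\,(q-w),\qquad hU=2y-qb .
\label{flow}
\end{equation}
In the gauge $\delta r=0$, the condition $C=0$ says that
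$\delta v=q\,\delta\phi/h$. The variation of $\ln\lambda$ at fixed $v$ is then
$\gamma\,\delta\phi+(h+Gb/U)\,\delta v=G\,\delta\phi/(1-m)$. Hence
\[
(\gamma+a)\,\mu=G\,\frac{1-x}{1-m}\,\psi_0 .
\]
We conclude that {\it the number of growing modes equals the number of zeros
of $\mu$ in $0<v<1$}. These zeros are simple.

\paragraph{A Riccati equation.}
Put $z=\lambda b$. The relation $v=y-2(1-y^2)z$ defines $y(v,z)$, with
\begin{gather}
y_z=\frac{2Z}H,\qquad zy_z=xy,\qquad zy_{zz}=-2n(2+x)\,y_z,\nonumber\\
zy_{zzz}=\Big[\frac{3x}{2+x}-6n(1+x)\Big]y_{zz}\,.
\label{yz}
\end{gather}
Since $2/h-y+v=cH/y$, the definitions of $q$ and $\D$ can be written as
\begin{equation}
q=\frac{hb}4+\lambda y_z\,[\,2-h(y-v)\,],\qquad
1-\D=4\lambda^2\Big[y_z^2-\Big(\frac2h-y+v\Big)y_{zz}\Big].
\label{alg}
\end{equation}
We also introduce
\[
\kappa=\frac{b^2}{4U}=\frac\eta{(1+k)(1-m)},\qquad
\kappa_1=\kappa-\frac{4Z^2z^2}{HU}=\frac{m-x}{1-m}\,.
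\]
They satisfy $(\kappa-\kappa_1)/\kappa=xH(2-2x-\eta)/\theta$. The inequalities
of section 2, including (\ref{i4}), then give
\begin{equation}
\frac{3n}{1-x}\le\kappa<1,\qquad \frac56\,\kappa\le\kappa_1\le\kappa,\qquad
\kappa-\kappa_1\le\frac{4x}\theta\le1-\D .
\label{kap}
\end{equation}

From now on we work between the horizon and the first zero of $\mu$. Define
$\zeta$, $W$, $P$ and $P_1$ by
\[
\partial\ln z=\zeta\mu,\qquad \partial q=(q+W)\mu,\qquad
P=1+\frac Ww,\qquad P_1=(1+\kappa_1)P .
\]
We apply $\partial$ to the first expression in (\ref{U}), then to
$hU=2y-qb$, and then to $w=hb/4$. This gives
\begin{gather}
\partial\ln U=-\beta\mu,\qquad \beta\equiv\kappa_1\zeta-\kappa,\nonumber\\
\partial\ln h=-\kappa P\mu,\qquad \partial\ln w=(\zeta-1-\kappa P)\mu .
\label{var}
\end{gather}
Applied to the first of eqs.~(\ref{alg}), $\partial$ gives
$P\mu=(\kappa_1/\kappa)\,\partial\ln h+(\D\zeta-1)\mu$, or
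\begin{equation}
\D\zeta=1+P_1 .
\end{equation}
Finally, we apply $\partial$ to the two differential equations in
(\ref{flow}) and find
\begin{align}
\frac d{dv}\ln\frac\mu G&=-\frac{Gb}U\,(\zeta-1+\beta),\label{mu}\\
\frac{dW}{dv}&=\frac{Gbw}U\,\big[P(\zeta-1+\beta)-P+\zeta-1-\kappa P\big].
\nonumber
\end{align}
The second equation is the Riccati equation
\begin{equation}
\frac{dW}{dv}=\R\equiv\frac{4Gw^2}{hU}\,F,\qquad
F=\frac{(1+P_1)^2}\D-1-2(1+\kappa)P .
\label{ric}
\end{equation}
For $P\ge0$, (\ref{kap}) and $(1+P_1)^2\ge4P$ show that
\begin{equation}
F=P_1^2+\frac{1-\D}\D(1+P_1)^2-2(\kappa-\kappa_1)P\ \ge\ P^2 .
\label{F}
\end{equation}
At the horizon $q=4\lambda$ for every $a$, so $W=O(v^2)$. As $w$ is of order
$v^2$, eq.~(\ref{ric}) improves this to $W=O(v^4)$. By (\ref{F}), $W$ then
increases, and
\[
P\ge1,\qquad\zeta\ge1+P_1\ge2,\qquad\beta\ge\kappa(\tfrac56\zeta-1)>0 .
\]

\paragraph{Monotonicity along the family.}
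The central step is to show that $\R$ increases with $a$ at fixed $v$ and $W$.
Call this derivative $\bar\partial\R$, and write
\[
\bar\partial\R=\frac{4Gw^2\mu}{hU}\,(I_1+I_2+I_3+I_4).
\]
The four terms come from the variation of $G/(hU)$, of $w$, of the pair
$(\kappa,\kappa_1)$, and of $\D$.

For the first, $\partial G>0$ and $F\ge P$ give
\[
I_1\ge F\,(\kappa P+\beta)\ge\tfrac56\,\kappa P\zeta .
\]
For the second, $F_P=2(\zeta-1+\beta)$, and so
\begin{align*}
I_2&=(\zeta-1-\kappa P)\,[\,2F-(P-1)F_P\,]\\
&=2(\zeta-1-\kappa P)\,[\,2(\zeta-1)+\beta-(1+\kappa)P\,]\ge0 .
\end{align*}
For the third, $\partial\kappa=\kappa(2\zeta-2+\beta)\mu$. Since $Z^2/H$
decreases with $z$, we have
$\partial(\kappa-\kappa_1)\le(\kappa-\kappa_1)(2\zeta+\beta)\mu$. Hence
$\partial\kappa_1\ge(2+\kappa_1)\beta\mu$, and
\begin{align*}
I_3=\frac{2P}\mu(\zeta\,\partial\kappa_1-\partial\kappa)
&\ge2P\,[\,2\zeta\beta+\beta^2-2\kappa(\zeta-1)\,]\\
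&\ge\kappa P\,(\tfrac{10}3\zeta^2-8\zeta+4).
\end{align*}

The last term is $I_4=\zeta^2\,\partial(1-\D)/\mu$. In (\ref{alg}), the
variation of $h$ contributes positively to it. Dropping that contribution and
using (\ref{yz}), we get
\begin{align*}
\frac{\partial(1-\D)}\mu&\ge2(1-\D)
+4\lambda^2z\zeta\Big[3y_zy_{zz}-\frac{cH}y\,y_{zzz}\Big]\\
&=2(1-\D)+\frac{6x}\theta\,\zeta\,[\,x-n(2+x)(4-\eta)\,]\\
&\ge(1-\D)(2-\chi\zeta),
\end{align*}
where $\chi=4n(2+x)-x=n(8+4x-Z/N)$. If $\chi\le0$, then $I_4\ge0$. Suppose that
$\chi>0$. By (\ref{i3}), $\chi\le8n\le1$, so $2-\chi\zeta\ge-\chi(\zeta-2)$.
By (\ref{i5}) and (\ref{kap}),
\[
\frac{1-\D}\D\,\chi\le\frac n5\,\frac ZN\Big(8+4x-\frac ZN\Big)
\le\frac\kappa{15}(1-x)(4+2x)^2\le\frac{16}{15}\,\kappa .
\]
As $\D\zeta\le3P$, in both cases
$I_4\ge-\frac{16}5\kappa P\zeta(\zeta-2)$. Adding the four terms gives
\begin{equation}
I_1+I_2+I_3+I_4\ge\kappa P\Big(\frac2{15}\zeta^2-\frac{23}{30}\zeta+4\Big)>0,
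\end{equation}
because the discriminant of the quadratic is negative.

Now differentiate (\ref{ric}) with respect to $\ln a$. By (\ref{mu}),
$\partial\R/\partial W$ equals $-2\,d\ln(\mu/G)/dv$. Therefore
\[
\frac d{dv}\Big(\frac{\mu^2\,\partial W}{G^2}\Big)
=\frac{\mu^2}{G^2}\,\bar\partial\R>0 .
\]
The quantity
$\mu^2\partial W=\mu\,\partial^2q-\partial q\,\partial\mu-\mu^2\partial q$
vanishes at $v=0$ and is continuous on $[0,1]$. Let $v_0\le1$ be the first zero
of $\mu$. Then $-\partial q\,\partial\mu>0$ at $v_0$. Before $v_0$ we have
$\partial q=(q+W)\mu>0$, so
\begin{equation}
\partial\mu\,(v_0)<0 .
\label{move}
\end{equation}
This includes the case $v_0=1$.

The set of unstable values of $a$ is open, because the interior zeros of $\mu$
are simple. On this set, (\ref{move}) shows that $v_0$ decreases as $a$
increases. It cannot reach the horizon, where $\mu=1$. The unstable set is
therefore an interval $(a_*,1/\sqrt6\,)$, possibly empty. We show below that
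$a_*>0$.

For $a<a_*$ we have $\mu(1)\ge0$. Equality is impossible, since by
(\ref{move}) a slightly larger $a$ would have $\mu(1)<0$ and be unstable. If
$a_*<1/\sqrt6$, then $\mu(1)=0$ at $a_*$, because positivity of $\mu$ on
$[0,1]$ would persist beyond $a_*$. Eqs.~(\ref{ends}) and (\ref{move}) now give
the statements about $M$ in (B).

\paragraph{An explicit stable range.}
We compare $W$ with the function $W_b=3hv/(16G)$, which is a constant multiple
of $\nu u$. Near the horizon $W<W_b$. Put $g=Gp$. The value of $P$ that
corresponds to $W_b$ is $P_b=1+\frac34(1-Hx)/g$, and (\ref{e1}) gives
$N(1-Hx)(\ln\nu u)'=1-c(H-1)$. Hence $W$ can never reach $W_b$ if
\begin{equation}
Ng^2F(P_b)+\tfrac34\,c\,(H-1)<\tfrac34 .
\label{bar}
\end{equation}
In that case (\ref{mu}) shows that $\mu>0$ for all $v<1$, and the black hole is
stable.

We have $k=\eta H(2-2x-\eta)/\theta\le\frac23\eta$, so
$m=x+\eta-km\ge x+\frac12\eta$. Thus
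$c(H-1)=2Nx/(2-2x-\eta)\le Nm/(1-m)$. Next, (\ref{F}) and $\D\ge1-2x$ give
\[
g^2F(P_b)\le\frac{B^2+2x(g^2+2gB)}{1-2x},\qquad
B=\frac{1-x}{1-m}\Big(g+\frac34\Big).
\]
The right side increases with $x$, and $x\le m$. It is therefore at most
\[
\Phi=\Big(g+\frac34\Big)^2+\frac{1-\rho}\rho\Big(2g+\frac34\Big)^2,\qquad
\rho=1-2m .
\]
If $0\le T\le Z/(1+N)$, then $N\le(1-T)/(1+T)$. So (\ref{bar}) follows from
\begin{equation}
(1-T)\Big[\Phi+\frac3{2(1+\rho)}\Big]<\frac32 .
\label{bar2}
\end{equation}

Suppose that $\frac52\gamma a+6a^2\le1$. Then (\ref{key}) with
$\gamma_1=\frac5{12}\gamma$ allows the choice
$T=1-\rho^2+\frac5{12}(1+\rho)\gamma p$. Write $1-T=\rho^2(1-\tau)$ with
$0\le\tau<1$. Since $g=1-\rho+\gamma p$, the left side of (\ref{bar2}) equals
$(1-\tau)(c_0+c_1\tau+c_2\tau^2)$. With $\epsilon=\rho-\frac12$, the
coefficients are
\begin{align*}
c_0&=\frac{45}{32}+\frac\epsilon{48}-\epsilon^2
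\Big[\frac{11}4-\frac{11}2\epsilon+3\epsilon^2-\frac2{3(1+\rho)}\Big]
\le\frac{17}{12}<\frac{36}{25},\\
c_1&=\frac95-\frac{3(1-\rho)}{5(1+\rho)}\,
(3+6\rho+6\rho^2-38\rho^3+24\rho^4)\le\frac95,\\
c_2&=\frac{144}{25}\,\frac{\rho^5(4-3\rho)}{(1+\rho)^2}\le\frac{36}{25}.
\end{align*}
The bracket in $c_0$ is at least $\frac34-\frac23$. The quartic in $c_1$ is at
least $\rho^2(27-50\rho+24\rho^2)>0$, by $\rho^{-2}\ge3-2\rho$ and
$\rho^{-1}\ge2-\rho$. For $c_2$ we used $(1+\rho)^2\ge4\rho$ and
$\rho^3(4-3\rho)\le1$. As $4\tau^3\ge\frac34\tau-\frac18$, the left side of
(\ref{bar2}) is at most
\[
\frac{36}{25}+\frac9{25}(\tau-\tau^2-4\tau^3)
\le\frac{36}{25}+\frac9{25}\cdot\frac9{64}<\frac32 .
\]
This proves the first claim of (C). It also shows that $a_*>0$, which completes
the proof of (B).

For arbitrary $a$, define $\bar m<\frac12$ by $4\bar m(1-\bar m)=T=Z/(1+N)$.
Eq.~(\ref{key}) gives $m\le\bar m$ and $g\le2(1+\sqrt6\,\gamma)\bar m$. The
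bracket in (\ref{bar2}) increases with $m$ and $g$, so the left side is at most
$\frac{17}{12}(1+\sqrt6\,\gamma)^2$. This is less than $\frac32$ for
$\gamma\le1/100$, which is the second claim.

\paragraph{An explicit unstable range.}
Let $\gamma\ge16$ and $a=4/\gamma\le\frac14$. Then $Hx\le x_h<\frac19$ and
$p\le p_h<\frac{27}8a<1$. For $N\le\frac1{18}$ we have $2U\ge\frac{67}{72}$ and
$b\le\frac98p_hv$. Since $v^2\le N$,
\[
\phi_h-\phi=\int\frac{b\,dv}U\le\frac92\,aN,\qquad
f_\phi\ge\frac{ar_h^2}4\,e^{-18N}.
\]
Now $j$ increases, and $Q=r_h^2(\gamma+a)/G\le\frac{65}{64}r_h^2$. Hence
(\ref{j}) gives, for all $N\ge\frac1{18}$,
\[
\gamma w\ge\frac23\Big(\frac{17}{18}\Big)^2(1-e^{-1})\,\frac{64}{65}>0.36 .
\]
By (\ref{i2}) and (\ref{i3}), $Hx\le m$, so $hU=2y(1-m)\le2v$. Suppose that
$\mu$ has no zero in $(0,1)$. Then $J=0.36+\gamma W$ is finite there, and
(\ref{ric}) and (\ref{F}) give $dJ/d\ln v^2\ge J^2$ for $N\ge\frac1{18}$. Such
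a function diverges within an interval of length $1/0.36<2.78$ in $\ln v^2$.
The available interval has length at least $\ln18>2.89$, a contradiction. The
black hole is therefore unstable, and the proof of (C) is complete.

\section{Conclusions}

For every $\gamma\ge0$, radial stability changes at most once along the family
of Dilatonic Black Holes. It does so exactly at the first stationary point of
the mass, whatever the mass curve does afterwards. Since $M$ is strictly
monotonic on the stable range, the family contains at most one stable black
hole with given $M$ and $\phi_\infty$. In the linearly coupled theory every
member of the family is radially stable, arbitrarily close to the minimum size.

The constants in (C) are not optimal. For $\gamma=1$ they give $a_*\ge1/4$,
and they do not decide whether $a_*<1/\sqrt6$. That the mass has a minimum
inside the family at this value of $\gamma$ is known only
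numerically~\cite{tym,bkk}. Given that minimum, (B) shows that the conclusion
of refs.~\cite{kanti1,talk} holds down to it and fails for every solution
beyond it. Our results concern spherically symmetric linear modes, and we make
no claim about higher multipoles or nonlinear evolution.

\end{document}
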